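\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rmd}{\,\mathrm d}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Strong approximation of local times]{Strong approximation of local times for nonuniformly hyperbolic maps and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

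\subjclass[2020]{37A50, 37D25, 60F15, 60J55}
\keywords{Local time, almost sure invariance principle, Young tower, Lorentz gas, Skorokhod embedding}

\begin{abstract}
We prove an almost sure invariance principle for the local times of ergodic sums and integrals, uniformly in the level. For systems modelled by Young towers with return time in $L^p$, the error is $O(t^{1/4}(\log t)^{1/2}(\log\log t)^{1/4})$ when $p>4$ and $O(t^{1/p}(\log t)^{3/2})$ when $2<p\le4$. In general no coupling improves the first rate, even in its logarithmic factors, or the exponent in the second. The examples include the periodic Lorentz gas in a tube, Axiom~A flows and intermittent maps. As consequences, we obtain Kesten's laws of the iterated logarithm for the maximal local time and show that the most visited cell escapes to infinity.
\end{abstract}

\maketitle

\section{Introduction}

Ergodic sums and integrals of hyperbolic systems stay close to Brownian paths. This almost sure invariance principle (ASIP) was proved in~\cite{DP84} for Axiom~A flows and in~\cite{MN05} for maps and flows modelled by Young towers~\cite{Y98,Y99}. Sharp error rates are known for slowly mixing maps~\cite{CDKM20}. These results do not determine how much time the process spends at a given site, because local time is not a continuous functional of the path.

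For random walks, the corresponding theory is classical. R\'ev\'esz~\cite{Re81} coupled the local time of simple random walk with Brownian local time, uniformly in the level, with error $o(t^{1/4+\epsilon})$. More general walks were treated by Cs\'aki and R\'ev\'esz~\cite{CR83} and Borodin~\cite{Bo86}. Cs\"org\H{o} and Horv\'ath~\cite{CH89} found that the Skorokhod embedding of simple random walk has error of exact order
\begin{equation}\label{eq:Delta}
\Delta(t)=t^{1/4}(\log t)^{1/2}(\log\log t)^{1/4}.
\end{equation}
Bass and Khoshnevisan~\cite{BK93} obtained this rate for lattice walks with slightly more than five moments.

Much less is known for dynamical systems. Convergence in distribution of the rescaled local time process was proved by Bromberg and Kosloff~\cite{BrK14} for finite Markov chains, and by Bromberg~\cite{Br14,Br15} for Gibbs-Markov maps and under spectral hypotheses. At a fixed level there are limit laws and almost sure bounds~\cite{DZ17,DSV08}, and also second order limit laws~\cite{PT20}. To our knowledge, the approximation by Brownian local time along almost every orbit has remained open, even for the Lorentz gas.

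In this paper we establish such an approximation, with the optimal rate. For the finite horizon periodic Lorentz gas in a tube, it reads as follows. If $\ell_n(x)$ is the number of the first $n$ collisions that occur in the cell $x\in\Z$, then there is a Brownian motion with local time $L$ such that
\[
\sup_{x\in\Z}|\ell_n(x)-L_n(x)|=O(\Delta(n))\quad\text{a.s.}
\]
The same rate holds for maps and flows with return time in $L^p$, $p>4$. For $2<p\le4$ the rate is $t^{1/p}(\log t)^{3/2}$. Real-valued observables are covered too, with the local time smoothed at a fixed scale. We also prove lower bounds that hold for every coupling. In particular, the Cs\"org\H{o}--Horv\'ath rate for simple random walk cannot be improved by abandoning the Skorokhod embedding.

One might try to average over windows of width $w$ and apply an ASIP. This incurs errors of size $(wt^{1/2})^{1/2}$ and $t^{1/2}/w$, so it stops at $t^{1/3}$ however good the ASIP is. We use instead a Skorokhod embedding of an approximating martingale. Its clock is controlled by a secondary martingale-coboundary decomposition~\cite{KKM18}, and the clock error is converted into an approximation error by a modulus of continuity, as in the work on the weak invariance principle in~\cite{AM19,LW24,MW25}. We then compare the two occupation measures over each step of the embedding. Their difference is a martingale plus a coboundary on the skew product, and this martingale is small unless the process is near the level in question. For independent increments, a comparison by martingales and potential kernels appears in~\cite{BK93}. Potential kernels of skew products were studied by Fourier methods in~\cite{PT20}.

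Section~\ref{sec:main} states the results for processes over Gibbs-Markov shifts. The decompositions are constructed in Section~\ref{sec:MCD}. The main estimate is proved in Section~\ref{sec:proof}, and its consequences and the lower bounds in Section~\ref{sec:rest}. Section~\ref{sec:NUH} deals with nonuniformly hyperbolic maps and flows. The appendix contains two lemmas on Brownian local time.

\subsubsection*{Notation:}
We put $\br{y}=1+|y|$. The letter $C$ denotes positive constants that may vary; in almost sure estimates as $t\to\infty$, they may be random. For a function $v$ on a space with a map $F$, we write $v_n=\sum_{k<n}v\circ F^k$. Local time always means the jointly continuous occupation density. For a standard Brownian motion $B$ it is denoted by $\Lambda_t(x)$, and $\Lambda^*_t=\sup_x\Lambda_t(x)$. The Brownian motion $W_t=B_{\sigma^2t}$ has local time $L_t(x)=\sigma^{-2}\Lambda_{\sigma^2t}(x)$, and $L_t^*=\sup_xL_t(x)$.

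\section{Statement of the main results}\label{sec:main}

\subsection{Gibbs-Markov shifts}

Let $A$ be a finite or countable alphabet and let $F$ be the left shift on $\Omega=A^\Z$. Write $\omega\sim_n\omega'$ if $\omega_j=\omega'_j$ for $|j|\le n$. A function $v$ on $\Omega$ is \emph{uniformly H\"older} if there are $C>0$ and $\theta\in(0,1)$ such that
\[
|v(\omega)-v(\omega')|\le C\theta^n\quad\text{whenever $n\ge0$ and $\omega\sim_n\omega'$.}
\]
Such a function need not be bounded.

Let $\mu$ be an $F$-invariant probability measure of full support. Suppose that the conditional probability $G(\omega)=\mu(\omega_0\mid\omega_1,\omega_2,\dots)$ has a positive version for which $\log G$ is uniformly H\"older. We call $(\Omega,F,\mu)$ a \emph{Gibbs-Markov shift}. These are the natural extensions of full-branch Gibbs-Markov maps~\cite{AD01}.

\subsection{Additive processes}

Fix $p>2$ and a function $R=R(\omega_0)\ge1$ in $L^p(\mu)$. Let $\varphi$ and $V$ be uniformly H\"older, with
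\[
0<\varphi\le R,\qquad |V|\le R,\qquad \E V=0,
\]
and put $\bar\varphi=\E\varphi$. Let $z(\omega,u)$, $0\le u<\varphi(\omega)$, be measurable with $|z|\le R$. Define
\[
Z_t=V_n(\omega)+z(F^n\omega,t-\varphi_n(\omega))\quad\text{for }\varphi_n(\omega)\le t<\varphi_{n+1}(\omega).
\]
Thus $\varphi$ is the duration of an excursion, $V$ is its displacement, and $z$ is its path.

A family of signed measures $(\nu_\omega)_{\omega\in\Omega}$ on $\R$ is \emph{admissible} if $\nu_\omega$ is supported in $[-R,R]$, has total variation at most $R$, and satisfies
\begin{equation}\label{eq:adm}
|\nu_\omega(\psi)-\nu_{\omega'}(\psi)|\le CR\,\theta^n\|\psi\|_R\quad\text{whenever }\omega\sim_n\omega'.
\end{equation}
Here $R=R(\omega_0)$ and $\|\psi\|_R=\sup_{[-R,R]}|\psi|+\Lip(\psi|_{[-R,R]})$. A \emph{weight} is a measurable function $f(\omega,u)$ with $|f|\le1$ for which
\[
\nu^f_\omega(\psi)=\int_0^{\varphi(\omega)}\psi(z(\omega,u))f(\omega,u)\rmd u
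\]
is admissible. We write $f_t=f(F^n\omega,t-\varphi_n)$ for $\varphi_n\le t<\varphi_{n+1}$, and $\bar f=\E\,\nu^f(1)/\bar\varphi$.

We call $Z$ an \emph{additive process of order $p$} if $f\equiv1$ is a weight and $V_n(\omega)\ne0$ for some $n\ge1$ and $\omega$ with $F^n\omega=\omega$. In that case
\[
\Xi=\inf\{\xi>0:\ \xi V_n(\omega)\in2\pi\Z\text{ whenever }F^n\omega=\omega\}
\]
lies in $(0,\infty]$. We shall see that $\sigma^2=\bar\varphi^{-1}\lim_n n^{-1}\E V_n^2$ exists and is positive. There are two cases of particular interest.
\begin{itemize}
\item $Z$ is \emph{lattice} if $V$ and $z$ are integer-valued and $\Xi=2\pi$. We then put $\ell^f_t(x)=\int_0^t1_{\{Z_s=x\}}f_s\rmd s$ and $\ell_t=\ell_t^1$, for $x\in\Z$.
\item $Z$ is \emph{nonarithmetic} if $\Xi=\infty$. We then fix a bounded interval $J$ of positive length and put $\ell_t(x)=|J|^{-1}\Leb\{s\le t:Z_s\in x+J\}$, for $x\in\R$.
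\end{itemize}

\subsection{Statement of the main results}

Let $\cS_\Xi$ be the set of real functions $g(y)=\int\hat g(\xi)e^{i\xi y}\rmd\xi$ with $\hat g\in C_c^\infty(-\Xi,\Xi)$. With $\Delta$ as in~\eqref{eq:Delta}, define
\[
\Delta_p(t)=\begin{cases}t^{1/p}(\log t)^{3/2},&2<p\le4,\\ \Delta(t),&p>4.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $Z$ be an additive process of order $p>2$. There is a probability space carrying $\omega$, with law $\mu$, and a Brownian motion $W$ with variance $\sigma^2$, such that $Z_t-W_t=O(\Delta_p(t))$ a.s. Moreover, for every $g\in\cS_\Xi$ and every weight $f$,
\[
\sup_{x\in\R}\Big|\int_0^tg(Z_s-x)f_s\rmd s-\bar f\,L_t(x)\int_\R g\,\Big|=O(\Delta_p(t))\quad\text{a.s.}
\]
\end{thm}

\begin{thm}\label{thm:loc}
The coupling in Theorem~\ref{thm:main} has the following properties.

(a) If $Z$ is lattice, then for every weight $f$,
\[
\sup_{x\in\Z}|\ell^f_t(x)-\bar fL_t(x)|=O(\Delta_p(t))\quad\text{a.s.}
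\]

(b) If $Z$ is nonarithmetic, then $\sup_{x\in\R}|\ell_t(x)-L_t(x)|=o(L_t^*)$ a.s.
\end{thm}

\begin{cor}\label{cor:LIL}
Let $Z$ be lattice or nonarithmetic, of order $p>2$.

(a) With $j_0$ the first positive zero of the Bessel function $J_0$, almost surely
\[
\limsup_{t\to\infty}\frac{\sup_x\ell_t(x)}{(2t\log\log t)^{1/2}}=\frac1\sigma,\qquad
\liminf_{t\to\infty}\frac{\sup_x\ell_t(x)}{(t/\log\log t)^{1/2}}=\frac{\sqrt2\,j_0}{\sigma}.
\]

(b) In the lattice case, let $x_t$ be any site maximizing $\ell_t$. Then $|x_t|=t^{1/2+o(1)}$ a.s.
\end{cor}

For simple random walk, (a) is due to Kesten~\cite{Ke65}, with the second constant found by Cs\'aki and F\"oldes~\cite{CF86}. Part (b) is due, in a sharper form, to Bass and Griffin~\cite{BG85}. The next result shows that the rates are optimal.

\begin{thm}\label{thm:opt}
Let $Z$ be lattice with $z\equiv0$. Let $W$ be any Brownian motion with variance $\sigma^2$ on the same probability space as $Z$, and put $e(t)=\sup_{x\in\Z}|\ell_t(x)-L_t(x)|$.

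(a) If $\varphi\equiv1$ and $V$ takes only the values $\pm1$, then $\limsup_{t\to\infty}e(t)/\Delta(t)>0$ a.s.

(b) If $\varphi\notin L^q$ for some $q<\infty$, then $\limsup_{t\to\infty}t^{-1/q}e(t)=\infty$ a.s.
\end{thm}

\begin{rem}
We do not claim that the logarithmic factor in $\Delta_p$ is sharp for $p\le4$, or that $\Delta$ is a lower bound for every individual lattice process. In the nonarithmetic case we obtain a rate for the kernels in $\cS_\infty$, but not for indicators of intervals.
\end{rem}

\begin{exam}[Random walks]
Let $\mu$ be a product measure with $A\subset\Z$, and take $V=\omega_0$, $\varphi\equiv1$, $z\equiv0$. Suppose that the steps are centred, lie in $L^p$ and generate $\Z$. Theorem~\ref{thm:loc}(a) gives the rate $\Delta$ as soon as $p>4$, and Theorem~\ref{thm:opt}(a) applies to simple random walk.
\end{exam}

\begin{exam}[Intermittent diffusion]
Following~\cite{GT84}, fix $\gamma\in(0,\frac12)$ and define $T:\R\to\R$ by
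\[
Tx=x(1+2|2x|^\gamma)\ \text{ on }[-\tfrac12,\tfrac12),\qquad T(x+1)=Tx+1.
\]
Let $Z_n$ be the integer nearest to $T^nx$. Running the map until the orbit enters a neighbouring cell gives a full-branch Gibbs-Markov map of $[-\frac12,\frac12)$, with $V=\pm1$, $z\equiv0$ and $\mu(\varphi>n)\asymp n^{-1/\gamma}$; see~\cite{Y99}. Take $x$ distributed according to its invariant density. By symmetry $\E V=0$, so $Z$ is lattice of every order $p\in(2,1/\gamma)$.

The error is therefore $O(\Delta(t))$ for $\gamma<\frac14$, and $O(t^{\gamma+\epsilon})$ for every $\epsilon>0$ when $\frac14\le\gamma<\frac12$. By Theorem~\ref{thm:opt}(b), no coupling achieves $O(t^\gamma)$. Hence the exponent $1/p$ cannot be lowered.
\end{exam}

\section{Martingale-coboundary decompositions}\label{sec:MCD}

We need martingales that run forwards in time, so we condition on the past. Let $\cF_k$ be the $\sigma$-algebra generated by $\omega_j$, $j<k$. We increase $\theta<1$ finitely many times without comment.

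\subsection{Decomposition on the shift}

Let $\cB$ be the Banach space of bounded complex functions of $(\omega_j)_{j<0}$ for which
\[
\|u\|=|u|_\infty+\sup_{n\ge0}\theta^{-n}\sup\{|u(\omega)-u(\omega')|:\omega_j=\omega_j'\text{ for }-n\le j<0\}
\]
is finite.

\begin{prop}\label{prop:cond}
Given $\cF_0$, the future $y=(\omega_j)_{j\ge0}$ has a density $\rho_\omega(y)$ with respect to its unconditional law. It satisfies $C^{-1}\le\rho_\omega\le C$, and $|\rho_\omega-\rho_{\omega'}|\le C\theta^n$ if $\omega_j=\omega'_j$ for $-n\le j<0$.

Consequently, suppose that $|v(\omega)|\le U(\omega_0)$, and that $|v(\omega)-v(\omega')|\le U(\omega_0)\theta^n$ whenever $\omega\sim_n\omega'$. Then
\begin{equation}\label{eq:cond}
\|\E(v|\cF_0)\|\le C\,\E U.
\end{equation}
\end{prop}

\begin{proof}
Given $\omega_{-N},\dots,\omega_{-1}$, the density of $y$ is proportional to $\prod_{j=1}^NG(F^{-j}\omega)$. As $y$ varies, the logarithm of the $j$th factor oscillates by at most $C\theta^{j-1}$. So the normalized products are bounded above and below, and converge uniformly as $N\to\infty$. Two pasts that agree in the last $n$ places give the same first $n$ factors. This proves the assertions about $\rho_\omega$, and~\eqref{eq:cond} follows by integrating over $y$.
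\end{proof}

Put $Pu=\E(u\circ F|\cF_0)$. By Proposition~\ref{prop:cond}, deleting the last letter of the past is a full-branch Gibbs-Markov map, and $P$ is its transfer operator. Hence~\cite{AD01} there is $\gamma_0<1$ such that
\begin{equation}\label{eq:gap}
\|P^nu-\E u\|\le C\gamma_0^n\|u\|\quad\text{for }u\in\cB,\ n\ge0.
\end{equation}

The next result combines the standard constructions of Sinai~\cite{Si72} and Gordin~\cite{Go69}.

\begin{prop}\label{prop:MCD}
Let $v$ be real and uniformly H\"older, with $|v|\le CR$ and $\E v=0$. Then $v=m+\chi\circ F-\chi$, where $m$ and $\chi$ are uniformly H\"older, $\chi$ is bounded, $m$ is $\cF_1$-measurable, and $\E(m|\cF_0)=0$.
\end{prop}

\begin{proof}
Fix a letter, and let $\omega^*$ be obtained from $\omega$ by putting this letter in all places $j\ge0$. Define
\[
\chi_1(\omega)=\sum_{j\ge1}\big(v(F^{-j}\omega)-v(F^{-j}\omega^*)\big).
\]
The $j$th term is $O(\theta^j)$, so $\chi_1$ is bounded. Splitting the sum at $j=n/2$ gives $|\chi_1(\omega)-\chi_1(\omega')|\le C\theta^{n/2}$ for $\omega\sim_n\omega'$. In $v^-=v+\chi_1-\chi_1\circ F$ all the unstarred terms cancel, so $v^-$ is $\cF_1$-measurable.

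By~\eqref{eq:cond} and~\eqref{eq:gap}, $\chi_2=\sum_{j\ge0}P^j\E(v^-|\cF_0)$ lies in $\cB$. Take $m=v^-+\chi_2\circ F-\chi_2$ and $\chi=\chi_1-\chi_2$.
\end{proof}

From now on, $m$ and $\chi$ refer to $v=V$, and $\sigma_0^2=\E m^2$. The functions $m$ and $V$ have the same sums over periodic orbits. Since $m$ is continuous and $\mu$ has full support, it follows that $\sigma_0^2>0$. Clearly $\sigma^2=\sigma_0^2/\bar\varphi$. Multiplying $R$ by a constant, we may assume that $|m|\le R$.

\subsection{Decomposition on the skew product}

Fix
\begin{equation}\label{eq:beta}
\beta=\min\{\tfrac p2-1,\tfrac34\}.
\end{equation}
Then $2+2\beta\le p$. Also $\frac12(1-\beta)<\max\{\frac14,\frac1p\}$, since $1-\frac p4<\frac1p$ for $p>2$.

Define $P_\xi u=\E(e^{i\xi m}\,u\circ F|\cF_0)$. By~\eqref{eq:cond}, for any locally Lipschitz $\psi$ the operator $u\mapsto\E(\psi(m)\,u\circ F|\cF_0)$ has norm at most $C\,\E\|\psi\|_R$ on $\cB$. Since $\E R^{2+\beta}<\infty$, Taylor's formula shows that $\xi\mapsto P_\xi$ is $C^2$, with locally $\beta$-H\"older second derivative. Because $\E(m|\cF_0)=0$, we have $P_0'1=0$. Thus, for bounded $\xi$,
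\begin{equation}\label{eq:taylor}
1-P_\xi1=\tfrac12\xi^2\,\E(m^2|\cF_0)+q_\xi,\qquad \|q_\xi\|\le C|\xi|^{2+\beta},\quad\|q'_\xi\|\le C|\xi|^{1+\beta}.
\end{equation}

\begin{lem}\label{lem:res}
Let $0<\xi_1<\Xi$. For $0<|\xi|\le\xi_1$, the operator $I-P_\xi$ is invertible on $\cB$. If $(I-P_\xi)w=u$, and $w=a+w^\perp$ with $a=\E w$, then
\[
\|w^\perp\|\le C\|u\|,\qquad |a|\le C\xi^{-2}\big(|\E u|+|\xi|\,\|u\|\big).
\]
\end{lem}

\begin{proof}
Since $m$ is uniformly H\"older, $P_\xi$ satisfies the Doeblin--Fortet inequality $\|P_\xi^nu\|\le C(\theta^n\|u\|+\E|u|)$ by~\cite{AD01}. The unit ball of $\cB$ is relatively compact in $L^1$, so $P_\xi$ has essential spectral radius at most $\theta$ by~\cite{He93}. Hence $I-P_\xi$ is invertible unless $P_\xi w=w$ for some $w\ne0$.

In that event $|w|\le P|w|$. Both sides have the same mean, so they are equal, and $|w|$ is constant by~\eqref{eq:gap}. Strict convexity gives $e^{i\xi m}\,w\circ F=w$ everywhere. So $\xi V_n\in2\pi\Z$ on all periodic orbits, which contradicts $0<|\xi|<\Xi$.

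Away from $\xi=0$ the estimates follow by continuity. For small $\xi$, rewrite the equation as
\[
(I-P)w^\perp=u-a(1-P_\xi1)+(P_\xi-P)w^\perp.
\]
Taking means and using~\eqref{eq:taylor} gives $|a|\xi^2\le C(|\E u|+|\xi|\,\|w^\perp\|)$. By~\eqref{eq:gap},
\[
\|w^\perp\|\le C\big(\|u\|+|a|\xi^2+|\xi|\,\|w^\perp\|\big)\le C\|u\|+C|\xi|\,\|w^\perp\|.
\]
The last term can be absorbed, and both estimates follow.
\end{proof}

Let $\nu$ be an admissible family and let $g\in\cS_\Xi$. Put $c_\nu=\sigma_0^{-2}\,\E\,\nu(1)$ and
\begin{gather}
u_\xi=\E\big(\nu(e^{i\xi\,\cdot})\big|\cF_0\big)-2c_\nu\xi^{-2}(1-P_\xi1),\notag\\
\bar\Phi(y,\omega)=\int\hat g(\xi)e^{i\xi y}u_\xi(\omega)\rmd\xi.\label{eq:Phibar}
\end{gather}
In Section~\ref{sec:proof}, $\bar\Phi$ will be the expected difference between two occupation measures, tested against $g(y+\cdot)$.

\begin{prop}\label{prop:skew}
There is a real function $D(y,\omega)=D_0(y)+D_1(y,\omega)$, with $D_1(y,\cdot)$ measurable with respect to $\cF_0$, such that
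\[
\bar\Phi(y,\omega)=D(y,\omega)-\E\big(D(y+m,F\omega)\big|\cF_0\big)
\]
and $|D_0'(y)|+|D_1(y,\omega)|\le C\br y^{-\beta}$.
\end{prop}

\begin{proof}
By~\eqref{eq:adm} and~\eqref{eq:cond}, the first term of $u_\xi$ is a $C^1$ function of $\xi$ with values in $\cB$. Using~\eqref{eq:taylor} and the choice of $c_\nu$, we find that on the support of $\hat g$,
\[
\|u_\xi\|\le C,\qquad|\E u_\xi|\le C|\xi|^\beta,\qquad\|u_\xi'\|\le C|\xi|^{\beta-1}.
\]
Write $w_\xi=(I-P_\xi)^{-1}u_\xi=a(\xi)+w_\xi^\perp$. Lemma~\ref{lem:res} gives $\|w^\perp_\xi\|\le C$ and $|a(\xi)|\le C|\xi|^{\beta-2}$.

Next, $(I-P_\xi)w_\xi'=u_\xi'+P_\xi'w_\xi$. Since $\|P_\xi'1\|\le C|\xi|$, the right side has norm at most $C|\xi|^{\beta-1}$. A second application of Lemma~\ref{lem:res} gives $\|(w_\xi^\perp)'\|\le C|\xi|^{\beta-1}$ and $|a'(\xi)|\le C|\xi|^{\beta-3}$.

Define
\[
D_0(y)=\int\hat g(\xi)a(\xi)(e^{i\xi y}-1)\rmd\xi,\qquad D_1(y,\omega)=\int\hat g(\xi)w^\perp_\xi(\omega)e^{i\xi y}\rmd\xi.
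\]
The required identity follows from $w_\xi-P_\xi w_\xi=u_\xi$ and Fubini's theorem. Both $D_0'$ and $D_1$ have the form $\int k(\xi)e^{i\xi y}\rmd\xi$, where $k$ is compactly supported and
\[
|k(\xi)|+|\xi k'(\xi)|\le C|\xi|^{\beta-1}.
\]
Such an integral is bounded. For $|y|\ge1$, estimate it directly on $|\xi|\le1/|y|$ and integrate by parts on the complement. Since $\beta<1$, both parts are $O(|y|^{-\beta})$. Finally, $\bar\Phi$ is real, so we may replace $D$ by its real part.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Replacing $V$ by $m$ and $z$ by $z+\chi$ changes $Z_t$ into $Z_t+\chi(\omega)$. It also preserves admissibility, after multiplying $R$ by a constant. By Lemma~\ref{lem:mod}(b), a bounded shift of the level changes $L_t$ by $O(\Delta(t))$. We may therefore assume that $V=m$. Write $M_n=\sum_{k<n}m\circ F^k$.

We use the following inequality of Bercu and Touati~\cite{BT08}.

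\begin{prop}\label{prop:BT}
Let $d_k$ be square integrable martingale differences. Put $S_n=\sum_{k<n}d_k$ and $\mathcal V_n=\sum_{k<n}(d_k^2+s_k^2)$, where $s_k^2$ is the conditional variance of $d_k$. For $a,b>0$,
\[
\P\big(|S_n|\ge a\text{ and }\mathcal V_n\le b\text{ for some }n\big)\le2e^{-a^2/(2b)}.
\]
In particular, if $\mathcal V_n=O(n)$ a.s., then $S_n=O((n\log\log n)^{1/2})$ a.s.
\end{prop}

\begin{proof}
Since $e^{x-x^2/2}\le1+x+x^2/2$ for all real $x$, the sequence $\exp(\lambda S_n-\lambda^2\mathcal V_n/2)$ is a supermartingale. Apply the maximal inequality with $\lambda=\pm a/b$. The last assertion follows from the Borel--Cantelli lemma along powers of $2$.
\end{proof}

\subsection{The embedding}

Start with a past $(\omega_j)_{j<0}$ distributed according to $\mu$, an independent standard Brownian motion $B$, and independent auxiliary uniform variables. Put $T_0=0$.

Suppose that $T_k$ and the letters $\omega_j$, $j<k$, have been constructed, with $B_{T_k}=M_k$. Use Skorokhod's embedding to realize the conditional law of $m\circ F^k$ given $\cF_k$ as $B_{T_{k+1}}-B_{T_k}$. Then sample $\omega_k$ from its conditional law given $\cF_k$ and this value of $m\circ F^k$.

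Let $\cG_k\supset\cF_k$ be the information available after $k$ steps. The sequence $\omega$ has law $\mu$. Given $\cG_k$, the letters $(\omega_j)_{j\ge k}$ have the same law as they have given $\cF_k$, and $B_{T_k+\cdot}-M_k$ is a Brownian motion. Writing $\tau_k=T_{k+1}-T_k$, we have~\cite[Theorem~A.1]{HH80}
\[
\E(\tau_k|\cG_k)=\E(m^2|\cF_0)\circ F^k,\qquad\E(\tau_k^{p/2}|\cG_k)\le C\,\E(|m|^p|\cF_0)\circ F^k\le C.
\]
We take $W_t=B_{\sigma^2t}$.

The size of the $k$th step is measured by the $\cG_{k+1}$-measurable variable
\[
Y_k=R(\omega_k)+\tau_k^{1/2}+\sup_{T_k\le s\le T_{k+1}}|B_s-M_k|+\sup_x\big(\Lambda_{T_{k+1}}(x)-\Lambda_{T_k}(x)\big).
\]
For a stopping time $\tau$, the $p$th moments of $\sup_{s\le\tau}|B_s|$ and $\Lambda^*_\tau$ are at most $C\,\E\tau^{p/2}$. These are the Burkholder--Davis--Gundy and Barlow--Yor~\cite{BY81} inequalities. Together with Proposition~\ref{prop:cond}, they give
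\begin{equation}\label{eq:Y}
\E(Y_k^p|\cG_k)\le C.
\end{equation}

Throughout this section, $N$ runs over powers of $2$, and $b_N=N^{1/p}(\log N)^{1/2}$. Since $\sum_N(\log N)^{-p/2}<\infty$, almost surely
\begin{equation}\label{eq:maxY}
\max_{k<N}Y_k\le b_N\quad\text{for all large }N.
\end{equation}

\begin{prop}\label{prop:clock}
Almost surely, $|T_n-\sigma_0^2n|+|\varphi_n-\bar\varphi n|=O(\Delta_p(n)^2/\log n)$.
\end{prop}

\begin{proof}
The function $\breve m=\E(m^2|\cF_0)-\sigma_0^2$ lies in $\cB$ and has mean zero. Apply Proposition~\ref{prop:MCD} to $\breve m$ and to $\varphi-\bar\varphi$. By the ergodic theorem and Proposition~\ref{prop:BT}, both $\breve m_n$ and $\varphi_n-\bar\varphi n$ are $O((n\log\log n)^{1/2})$.

It remains to bound the martingale
\[
T_n-\sigma_0^2n-\breve m_n=\sum_{k<n}d_k,\qquad d_k=\tau_k-\E(\tau_k|\cG_k).
\]
We use Chow's strong law~\cite[Theorem~2.18]{HH80}: if $1\le s\le2$, $a_k\uparrow\infty$ and $\sum a_k^{-s}\E|d_k|^s<\infty$, then $\sum_{k<n}d_k=o(a_n)$.

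For $p\le4$, take $s=p/2$ and $a_k=k^{2/p}\log k$. For $p>4$, apply the same law to $d_k^2-\E(d_k^2|\cG_k)$, with $s=\min\{p/4,2\}$ and $a_k=k$. This shows that $\mathcal V_n=O(n)$, so Proposition~\ref{prop:BT} applies.
\end{proof}

\subsection{Comparison of occupation measures}

For an admissible family $\nu$ and $g\in\cS_\Xi$, define
\[
\Phi_k(y)=\nu_{F^k\omega}\big(g(y+\cdot)\big)-c_\nu\int_{T_k}^{T_{k+1}}g(y+B_s-M_k)\rmd s.
\]

\begin{lem}\label{lem:key}
Almost surely,
\[
\mathcal E_N:=\max_{n\le N}\,\sup_{x\in\R}\Big|\sum_{k<n}\Phi_k(M_k-x)\Big|=O(\Delta_p(N)).
\]
\end{lem}

\begin{proof}
\textbf{(1)} \emph{Decomposition.}
By It\^o's formula and optional stopping,
\[
\E\Big(\int_{T_k}^{T_{k+1}}e^{i\xi(B_s-M_k)}\rmd s\,\Big|\,\cG_k\Big)=2\xi^{-2}(1-P_\xi1)\circ F^k.
\]
Hence $\E(\Phi_k(y)|\cG_k)=\bar\Phi(y,F^k\omega)$, with $\bar\Phi$ as in~\eqref{eq:Phibar}. Let $D$ be given by Proposition~\ref{prop:skew}, and put
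\begin{align*}
\zeta_{k,0}(y)&=\E(\Phi_k(y)|\cG_{k+1})+D(y+m\circ F^k,F^{k+1}\omega)-D(y,F^k\omega),\\
\zeta_{k,j}(y)&=\E(\Phi_k(y)|\cG_{k+j+1})-\E(\Phi_k(y)|\cG_{k+j}),\qquad j\ge1.
\end{align*}
For each $j\ge0$, the variable $\zeta_{k,j}(y)$ is $\cG_{k+j+1}$-measurable and has mean zero given $\cG_{k+j}$. So $S_{n,j}(x)=\sum_{k<n}\zeta_{k,j}(M_k-x)$ is a martingale in $n$. By telescoping,
\begin{equation}\label{eq:dec}
\sum_{k<n}\Phi_k(M_k-x)=\sum_{j\ge0}S_{n,j}(x)+D(-x,\omega)-D(M_n-x,F^n\omega).
\end{equation}
The last two terms together are at most $C\br{M_n}^{1-\beta}$ in modulus, uniformly in $x$. Since $T_N=O(N)$, this is $O((N\log N)^{(1-\beta)/2})$ for $n\le N$.

\medskip\noindent\textbf{(2)} \emph{Size of the increments.}
Put $H_k(y)=Y_k\big(1_{\{|y|\le2Y_k\}}+\br y^{-\beta}\big)$. We claim that
\begin{equation}\label{eq:env}
|\zeta_{k,j}(y)|\le C\theta^jH_k(y),\qquad\E(H_k(y)^2|\cG_k)\le C\br y^{-2\beta}.
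\end{equation}

The measure $\nu_{F^k\omega}$ has total variation at most $R(\omega_k)$ and is supported in $[-R(\omega_k),R(\omega_k)]$. The occupation measure of $B-M_k$ on $[T_k,T_{k+1}]$ has density at most $Y_k$ and is supported in $[-Y_k,Y_k]$. As $g$ is a Schwartz function, both terms of $\Phi_k(y)$ are bounded by $CH_k(y)$. The increment of $D$ obeys the same bound, by Proposition~\ref{prop:skew} and $|m\circ F^k|\le Y_k$. This settles $j=0$.

For $j\ge1$, the Brownian term cancels in $\zeta_{k,j}$. By~\eqref{eq:adm}, the other term is within $C\theta^jH_k(y)$ of a $\cG_{k+j}$-measurable variable, which gives the first bound. The second bound follows from~\eqref{eq:Y}, because
\[
\E\big(Y_k^21_{\{2Y_k\ge|y|\}}\big|\cG_k\big)\le C\br y^{2-p}\le C\br y^{-2\beta}.
\]

\medskip\noindent\textbf{(3)} \emph{A uniform bound.}
Define
\[
U_N(x)=\sum_{k<N}H_k(M_k-x)^2,\qquad Q_N=\sup_x\sum_{k<N}\br{M_k-x}^{-2\beta}.
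\]
Let $\mathcal X_N=N^{-3}\Z\cap[-N^4,N^4]$, a set of at most $3N^7$ points.

By~\eqref{eq:env} and $Y_k\ge1$, the quantity $\mathcal V_N$ of Proposition~\ref{prop:BT} for the martingale $S_{n,j}(x)$ is at most $C\theta^{2j}U_N(x)$. Apply that proposition with
\[
b=C\theta^{2j}2^l,\qquad a^2=2b(8\log N+j),
\]
for all $j\ge0$, all $x\in\mathcal X_N$ and all $l\ge0$ with $2^l\le2N^3$. The exceptional probabilities sum to $O(N^{-1}\log N)$. By~\eqref{eq:maxY}, $U_N(x)\le N^3$ eventually. Hence, almost surely, for large $N$,
\begin{equation}\label{eq:SU}
\max_{n\le N}\sum_{j\ge0}|S_{n,j}(x)|\le C\big((1+U_N(x))\log N\big)^{1/2}\quad\text{for all }x\in\mathcal X_N.
\end{equation}

Next, the variables $\epsilon_k=(2b_N)^{-2}H_k(M_k-x)^21_{\{Y_k\le b_N\}}$ lie in $[0,1]$. So $\E(e^{\epsilon_k}|\cG_k)\le\exp(2\E(\epsilon_k|\cG_k))$, and therefore
\[
\P\Big(\sum_{k<N}\epsilon_k>2\sum_{k<N}\E(\epsilon_k|\cG_k)+8\log N\Big)\le N^{-8}.
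\]
With~\eqref{eq:maxY} and~\eqref{eq:env}, this shows that eventually $U_N(x)\le C(Q_N+b_N^2\log N)$ for all $x\in\mathcal X_N$.

By~\eqref{eq:maxY}, the left side of~\eqref{eq:dec} is Lipschitz in $x$ with constant $CNb_N^2\le CN^3$, and it is $O(1)$ for $|x|\ge N^4$. So it suffices to bound it on $\mathcal X_N$. Combining \textbf{(1)} with~\eqref{eq:SU}, we obtain almost surely
\begin{equation}\label{eq:EN}
\mathcal E_N=O\Big((Q_N\log N)^{1/2}+b_N\log N+(N\log N)^{(1-\beta)/2}\Big).
\end{equation}

\medskip\noindent\textbf{(4)} \emph{Estimate of $Q_N$.}
Let $K_N=\sup_x\#\{k<N:M_k\in[x,x+1]\}$. Separating the terms with $|M_k-x|\le N^{1/2}$ from the others gives
\begin{equation}\label{eq:QK}
Q_N\le CK_N\sum_{1\le i\le N^{1/2}}i^{-2\beta}+N^{1-\beta}.
\end{equation}
Choose $g_0\in\cS_\Xi$ with $g_0\ge1_{[0,1]}$, for instance a multiple of the square of a suitable function with small spectrum. Apply~\eqref{eq:EN} with $g=g_0$ and $\nu_\omega=\delta_0$. Kesten's law~\cite{Ke65} gives $\Lambda^*_t=O((t\log\log t)^{1/2})$, and the last two terms in~\eqref{eq:EN} are $o(N^{1/2})$. Hence
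\begin{equation}\label{eq:KQ}
K_N=O\big((N\log\log N)^{1/2}+(Q_N\log N)^{1/2}\big).
\end{equation}

The trivial bound $Q_N\le N$ now yields $K_N=O((N\log N)^{1/2})$. By~\eqref{eq:QK}, $Q_N=O(N^{1-\delta})$ for some $\delta>0$. Returning to~\eqref{eq:KQ}, we find $K_N=O((N\log\log N)^{1/2})$. A final use of~\eqref{eq:QK} gives
\[
(Q_N\log N)^{1/2}=O\big(\Delta(N)+N^{(1-\beta)/2+o(1)}\big).
\]
Substitute this in~\eqref{eq:EN}. Since $\frac12(1-\beta)<\max\{\frac14,\frac1p\}$ and $b_N\log N=N^{1/p}(\log N)^{3/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $t$, choose $n$ with $\varphi_n\le t<\varphi_{n+1}$. Then $t\sim\bar\varphi n$. By~\eqref{eq:maxY}, the current excursion has duration and size $O(\Delta_p(t))$. By Proposition~\ref{prop:clock}, $|T_n-\sigma^2t|=O(\Delta_p(t)^2/\log t)$. So Lemma~\ref{lem:mod}(a) gives
\begin{equation}\label{eq:time}
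|B_{T_n}-W_t|+\sup_x|\Lambda_{T_n}(x)-\Lambda_{\sigma^2t}(x)|=O(\Delta_p(t)).
\end{equation}
Since $B_{T_n}=M_n$, the first assertion follows.

For the second, take $\nu=\nu^f$, so that $c_\nu=\bar f/\sigma^2$. By Lemma~\ref{lem:key}, uniformly in $x$,
\[
\int_0^tg(Z_s-x)f_s\rmd s=\frac{\bar f}{\sigma^2}\int_\R g(y)\Lambda_{T_n}(x+y)\rmd y+O(\Delta_p(t)).
\]
By Lemma~\ref{lem:mod}(b), replacing $\Lambda_{T_n}(x+y)$ with $\Lambda_{T_n}(x)$ costs $O(\Delta(t))$. Now use~\eqref{eq:time} and $L_t=\sigma^{-2}\Lambda_{\sigma^2t}$.
\end{proof}

\section{Proofs of the remaining results}\label{sec:rest}

We use the laws of Kesten~\cite{Ke65} and Cs\'aki and F\"oldes~\cite{CF86}: almost surely,
\begin{equation}\label{eq:kesten}
\limsup_{t\to\infty}\frac{\Lambda_t^*}{(2t\log\log t)^{1/2}}=1,\qquad\liminf_{t\to\infty}\frac{\Lambda_t^*}{(t/\log\log t)^{1/2}}=\sqrt2\,j_0.
\end{equation}
In particular, $\Delta_p(t)=o(L_t^*)$.

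\begin{proof}[Proof of Theorem~\ref{thm:loc}]
(a) Take $g(y)=k(y)\sin(\pi y)/(\pi y)$, where $k\in\cS_1$ and $k(0)=1$. Then $g\in\cS_{2\pi}$, $g(0)=1$, and $g$ vanishes at the other integers. By Poisson summation, $\int g=1$. Apply Theorem~\ref{thm:main}.

(b) Given $\epsilon>0$, there are $g_\pm\in\cS_\infty$ with $g_-\le1_J\le g_+$ and $\int(g_+-g_-)<\epsilon$. To see this, first bracket $1_J$ by functions in $C_c^\infty$. Approximate each of these in the Schwartz topology by an element of $\cS_\infty$. The error is dominated by $\sum_i\epsilon_ig_0(\cdot-i)\in\cS_\infty$, where $\epsilon_i$ is its maximum modulus on $[i,i+1]$ and $g_0\ge1_{[0,1]}$ is fixed. Adding or subtracting this function gives $g_\pm$.

By Theorem~\ref{thm:main}, $\sup_x|\ell_t(x)-L_t(x)|\le\epsilon|J|^{-1}L_t^*+O(\Delta_p(t))$. Let $\epsilon\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LIL}]
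By Lemma~\ref{lem:mod}(b), $\max_{x\in\Z}L_t(x)=L_t^*+O(\Delta(t))$. So (a) follows from Theorem~\ref{thm:loc} and~\eqref{eq:kesten}.

The upper bound in (b) follows from $Z_t-W_t=O(\Delta_p(t))$. For the lower bound, let $|x|\le t^{1/2-\epsilon}$. Lemma~\ref{lem:mod}(b) gives $L_t(x)\le L_t(0)+t^{1/2-\epsilon/2+o(1)}$. On the other hand, Lemma~\ref{lem:RK}(a) gives $L_t^*-L_t(0)\ge t^{1/2-o(1)}$. This gap exceeds the error in Theorem~\ref{thm:loc}(a) by a power of $t$. Hence, for large $t$, no such $x$ maximizes $\ell_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
(a) For a function $\psi$ on $\Z$, put
\begin{equation}\label{eq:Am}
\nabla\psi(x)=\psi(x)-\psi(x-1),\qquad\mathcal A_d\psi(x)=\sum_{j=1}^d(-1)^j\nabla\psi(x+j).
\end{equation}
The function $f=(1+V)/2$ is a weight, and $u_t=\ell_t^f$ counts the upward steps from each site. We may take $p>4$. By Theorem~\ref{thm:loc}(a) and Lemma~\ref{lem:mod}(b),
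\[
K=\limsup_{t\to\infty}\Delta(t)^{-1}\sup_x|\nabla u_t(x)|<\infty\quad\text{a.s.}
\]
This is a property of $\omega$ alone, so it holds in every coupling.

Upward and downward crossings of an edge alternate. Hence $\ell_t(x)=u_t(x)+u_t(x-1)+O(1)$, and the alternating sum telescopes:
\[
\mathcal A_d\ell_t(x)=(-1)^d\nabla u_t(x+d)-\nabla u_t(x)+O(d).
\]
By Lemma~\ref{lem:RK}(b), there is $c>0$, depending only on $\sigma$, such that almost surely, for all $d$,
\[
\limsup_{t\to\infty}\Delta(t)^{-1}\sup_x|\mathcal A_dL_t(x)|\ge c\sqrt d.
\]
Since $|\mathcal A_d(L_t-\ell_t)|\le2d\,e(t)$, we conclude that
\[
\limsup_{t\to\infty}\frac{e(t)}{\Delta(t)}\ge\frac{c\sqrt d-2K}{2d}.
\]
The right side is positive for large $d$.

(b) Fix $K>0$. The function $\varphi$ has uniformly bounded oscillation on the sets $\{\omega_0=a\}$. So Proposition~\ref{prop:cond} and $\varphi\notin L^q$ imply that
\[
\sum_k\P(\varphi\circ F^k\ge Kk^{1/q}\,|\,\cF_k)=\infty.
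\]
By the conditional Borel--Cantelli lemma, $s_k=\varphi\circ F^k\ge Kk^{1/q}$ infinitely often.

Between the times $\varphi_k$ and $\varphi_{k+1}$, both asymptotic to $\bar\varphi k$, the local time $\ell$ grows by $s_k$ at one site. For the above values of $k$, Lemma~\ref{lem:mod}(a) shows that $L$ grows there by only $O((s_k\log k)^{1/2})=o(s_k)$. So $e\ge s_k/3$ at one of the two times, once $k$ is large. As $K$ is arbitrary, the result follows.
\end{proof}

\section{Nonuniformly hyperbolic maps and flows}\label{sec:NUH}

\subsection{The setup}

Let $T:X\to X$ preserve a probability measure $\mu_X$. We say that $T$ is \emph{modelled by a Young tower of order $p$} if there are a Gibbs-Markov shift, a positive integer function $r=r(\omega_0)$ in $L^p$, and a measurable map $\pi:\Omega\to X$ such that
\[
\pi\circ F=T^r\circ\pi,\qquad\mu_X=\frac1{\E r}\int\sum_{j<r}\delta_{T^j\pi\omega}\rmd\mu(\omega).
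\]
A bounded function $v:X\to\R$ is \emph{regular} if
\begin{equation}\label{eq:reg}
\sum_{j<r(\omega_0)}|v(T^j\pi\omega)-v(T^j\pi\omega')|\le C\theta^n\quad\text{whenever }\omega\sim_n\omega'.
\end{equation}
It is enough that these conditions hold on a set of full measure, since the induced objects below then extend by continuity.

Functions that are constant on the partition elements of the tower are regular. Under the axioms of~\cite{Y98}, contraction along stable leaves and backward contraction along unstable leaves give
\begin{equation}\label{eq:contr}
d(T^j\pi\omega,T^j\pi\omega')\le C\alpha^n(\alpha^j+\alpha^{r-j}),\qquad 0\le j<r,\quad\omega\sim_n\omega',
\end{equation}
for some $\alpha<1$. In that setting all H\"older functions are regular.

Let $h>0$ be regular, and let $\Psi_t$ be the suspension flow over $T$ with roof $h$. The initial point $(x,u)$ is distributed according to the invariant probability measure proportional to $\mu_X\times\Leb$. We consider two kinds of process.
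\begin{itemize}
\item[(i)] $Z_t=v_n(x)$ for $h_n(x)\le u+t<h_{n+1}(x)$, where $v$ is regular. Taking $h\equiv1$ gives the ergodic sums of $T$.
\item[(ii)] $Z_t=\int_0^tw(\Psi_s(x,u))\rmd s$, where $w$ is bounded and the functions $w(\cdot,s)$ satisfy~\eqref{eq:reg} with the supremum over the common range of $s$ taken inside the sum. In this case put $v(x)=\int_0^{h(x)}w(x,s)\rmd s$.
\end{itemize}
In both cases we assume that $\int v\rmd\mu_X=0$, and that $V=v_r\circ\pi$ has a nonzero sum over some periodic orbit of $F$. Define $\Xi$ as in Section~\ref{sec:main}. The process is lattice if we are in case (i), $v$ is integer-valued and $\Xi=2\pi$. It is nonarithmetic if $\Xi=\infty$.

\subsection{Main results for maps and flows}

\begin{thm}\label{thm:NUH}
Suppose that $T$ is modelled by a Young tower of order $p>2$, and let $Z$ be as in (i) or (ii). Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:loc}, with $f\equiv1$, and of Corollary~\ref{cor:LIL} hold for $Z$.
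\end{thm}

\begin{exam}[The Lorentz gas in a tube]
Consider a point particle on the cylinder $\R\times(\R/\Z)$. It is reflected by a $\Z$-periodic array of disjoint convex scatterers, whose boundaries are $C^3$ with nonvanishing curvature. Assume that the horizon is finite. Let $T$ be the collision map modulo $\Z$, let $h$ be the flight time, and let $v\in\Z$ be the change of cell.

By~\cite{Y98}, $T$ is modelled by a Young tower of every order, and~\eqref{eq:contr} holds. On each partition element, $v$ is constant and $h$ is H\"older with a uniform constant, so both are regular. The mean of $v$ is zero by time reversal. The aperiodicity of $v$ on the tower, proved in~\cite{SV04}, gives $\Xi=2\pi$.

Theorem~\ref{thm:NUH} therefore gives the rate $\Delta$, both for the number of collisions in each cell and for the time spent on flights that start there. The maximal number of collisions in one cell obeys Kesten's laws. The most visited cell lies at distance $n^{1/2+o(1)}$, although the particle is recurrent.
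\end{exam}

\begin{exam}[Axiom A diffeomorphisms and flows]
Consider a nontrivial basic set with the equilibrium state of a H\"older potential. Use a Markov coding~\cite{B73,B75} and take the first return to one symbol. This gives a Young tower of every order satisfying~\eqref{eq:contr}. So Theorem~\ref{thm:main} holds with the rate $\Delta$ for every mean zero H\"older observable that is not a coboundary.
\end{exam}

\subsection{Proof of Theorem~\ref{thm:NUH}}

Put $\varphi=h_r\circ\pi$ and $R=Cr$. Let $z(\omega,u)$ be the value at time $u$ of the process started at $(\pi\omega,0)$. By~\eqref{eq:reg}, $V$ and $\varphi$ are uniformly H\"older. Also
\[
\nu^1_\omega(\psi)=\sum_{j<r}\int_0^{h(T^j\pi\omega)}\psi\big(v_j(\pi\omega)+z_0(T^j\pi\omega,s)\big)\rmd s,
\]
where $z_0=0$ in case (i) and $z_0(x,s)=\int_0^sw(x,s')\rmd s'$ in case (ii). Replacing $\omega$ by $\omega'\sim_n\omega$ moves each argument of $\psi$ by at most $C\theta^n$, and moves the upper limits by a total of at most $C\theta^n$. This proves~\eqref{eq:adm}. Thus the process $\widetilde Z$ started at $(\pi\omega,0)$ is additive of order $p$, and we couple it with $W$ as in Theorem~\ref{thm:main}.

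To pass to the invariant measure, multiply the law of the coupling by the density $\varphi/\bar\varphi$, and choose $u$ uniformly in $[0,\varphi(\omega))$. Then $\Psi_u(\pi\omega,0)$ has the required law, and $Z_t=\widetilde Z_{t+u}-\widetilde Z_u$. All almost sure estimates survive the change of measure. By Lemma~\ref{lem:mod}, they also survive the finite shifts in time and space.

The law of $W$ is now only absolutely continuous with respect to Wiener measure. The tail $\sigma$-algebra $\bigcap_t\sigma(W_s:s\ge t)$ is trivial under Wiener measure, by time inversion and Blumenthal's law. So the two laws agree on it. By Goldstein's theorem~\cite{Go79}, two random sequences in a Polish space whose laws agree on the tail $\sigma$-algebra can be coupled so that they eventually coincide. Apply this to the unit segments of the paths. On a larger probability space, we obtain a Brownian motion $W'$ with $W'_t=W_t$ for all large $t$. The local times of $W$ and $W'$ differ by a bounded function, so $W'$ has the required properties. \qed

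\appendix

\section{Estimates for Brownian local time}

Estimates of the following type are classical; see~\cite{BK93,CF86,CH89}. We prove the forms used above.

\begin{lem}\label{lem:mod}
Almost surely there is $C$ such that, for all large $t$:

(a) for $0\le s\le t$ and $1\le h\le t$,
\[
\sup_x\big(\Lambda_{s+h}(x)-\Lambda_s(x)\big)+\sup_{u\le h}|B_{s+u}-B_s|\le C(h\log t)^{1/2};
\]

(b) $|\Lambda_t(x)-\Lambda_t(y)|\le C\br{x-y}^{1/2}\Delta(t)$ for all $x,y\in\R$.
\end{lem}

\begin{proof}
(a) Let $\eta_i>0$ be independent copies of the time at which $\Lambda^*$ reaches $1$. By scaling and the strong Markov property, the time at which $\Lambda^*$ reaches $a$ stochastically dominates $(a/k)^2(\eta_1+\dots+\eta_k)$. Taking $k=\lfloor ca^2\rfloor$ with $c$ small, we obtain $\P(\Lambda_1^*\ge a)\le Ce^{-c'a^2}$. The maximum of $|B|$ on $[0,1]$ also has a Gaussian tail. Now use scaling, a union bound over integers $s$ and $h$, and the Borel--Cantelli lemma along powers of $2$.

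(b) For $x<y$, Tanaka's formula gives
\[
\Lambda_t(y)-\Lambda_t(x)=2\int_0^t1_{(x,y]}(B_s)\rmd B_s+O\big(\min\{y-x,|B_t|\}\big).
\]
The error term is $O((y-x)^{1/2}\Delta(t))$. Up to time $N$, the martingale has quadratic variation at most $4(y-x)\Lambda_N^*$. By~\eqref{eq:kesten}, eventually $\Lambda^*_N\le2(N\log\log N)^{1/2}$. On this event, for any $i\ge0$, the martingale exceeds
\[
10\,(y-x)^{1/2}(N\log\log N)^{1/4}(\log N+i)^{1/2}
\]
in modulus before time $N$ with probability at most $2e^{-6(\log N+i)}$.

Take a union bound over all pairs of integers in $[-N,N]$, with $i=0$, and over adjacent points of $2^{-i}\Z\cap[-N,N]$, with $i\ge1$. The probabilities are summable over powers of $2$. Chaining and continuity give (b) for $x,y\in[-N,N]$ and $N/2<t\le N$. For large $N$, the function $\Lambda_t$ vanishes outside $(-N,N)$, which completes the proof.
\end{proof}

Part (a) of the next lemma is a weak form of an estimate of Bass and Griffin~\cite{BG85}, proved by their method. The operator $\mathcal A_d$ is defined in~\eqref{eq:Am}.

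\begin{lem}\label{lem:RK}
Almost surely:

(a) $\Lambda_t^*-\Lambda_t(0)\ge t^{1/2-o(1)}$;

(b) $\limsup_{t\to\infty}\Delta(t)^{-1}\sup_{x\in\Z}|\mathcal A_d\Lambda_t(x)|\ge\frac13\sqrt d$ for every $d\ge1$.
\end{lem}

\begin{proof}
Let $t_u=\inf\{t:\Lambda_t(0)>u\}$. By the Ray--Knight theorem~\cite[Chapter~XI]{RY99}, the processes $\Lambda_{t_u}(x)$ and $\Lambda_{t_u}(-x)$, $x\ge0$, are independent squared Bessel processes of dimension $0$ started at $u$. Recall also that $\Lambda_\cdot(0)$ has the law of the running maximum of $B$.

(a) Each of the two processes is a continuous nonnegative martingale tending to $0$, so it reaches $u+y$ with probability $u/(u+y)$. Hence $\P(\Lambda^*_{t_u}<u+y)\le(y/u)^2$.

Fix a small $\delta>0$, and take $u_k=k^{1/\delta}$ and $y_k=u_k^{1-\delta}\log k$. The resulting probabilities are summable, and $u_{k+1}-u_k\le Cu_k^{1-\delta}$. So for large $k$ and $t_{u_k}\le t<t_{u_{k+1}}$,
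\[
\Lambda_t^*-\Lambda_t(0)\ge u_k+y_k-u_{k+1}\ge\Lambda_t(0)^{1-\delta}.
\]
Since $\P(\Lambda_t(0)\le t^{1/2-\delta})\le t^{-\delta}$, the Borel--Cantelli lemma and monotonicity give $\Lambda_t(0)\ge t^{1/2-o(1)}$. Let $\delta\to0$.

(b) Until it hits zero, $X_x=\Lambda_{t_u}(x)^{1/2}$ solves $\mathrm dX=\mathrm d\widetilde B-(2X)^{-1}\mathrm dx$, where $\widetilde B$ is a standard Brownian motion. On the event $\max_{x\le u^{1/4}}|\widetilde B_x|\le u^{1/5}$, it follows that
\[
\Lambda_{t_u}(x)=u+2\sqrt u\,\widetilde B_x+O(u^{2/5}),\qquad0\le x\le u^{1/4}.
\]
Let $n=\lfloor u^{1/4}/d\rfloor$. The variables $\mathcal A_d\widetilde B(id)$, $0\le i<n$, are independent centred Gaussians of variance $d$. For large $u$, their largest modulus is at least $(d\log n)^{1/2}$ with probability at least $1-\exp(-n^{1/3})$.

The probabilities of both exceptional events are summable over integers $u$. So for all large integers $u$,
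\[
\sup_x|\mathcal A_d\Lambda_{t_u}(x)|\ge\tfrac12(d\,u\log u)^{1/2}.
\]
By the law of the iterated logarithm, $u\ge(t_u\log\log t_u)^{1/2}$ for infinitely many integers $u$. For these, $(u\log u)^{1/2}\ge2^{-1/2}\Delta(t_u)$, and (b) follows.
\end{proof}

\end{document}
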